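\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\DD}{\mathbf D}
\newcommand{\LL}{\mathbf L}
\newcommand{\V}{\mathbf V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\MHM}{\mathrm{MHM}}
\newcommand{\prim}{\mathrm{prim}}
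\newcommand{\gen}{\mathrm{gen}}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\lcdef}{lcdef}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title[Local cohomology of secant varieties]{A short computation of the local cohomology of secant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Dirks, Olano and Raychaudhury determined the weight-graded local cohomology modules of secant varieties of lines and of higher secant varieties of curves. We give short proofs of both results, under the original hypotheses and in any theory of mixed sheaves.

For higher secant varieties, a Koszul complex of differential forms shows that the shifted constant sheaf is perverse. Its weight-graded pieces are then obtained by inverting Macdonald's generating series. For the secant variety of lines, a single Gysin sequence suffices.
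\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The $k$-th secant variety of a smooth variety in $\PP^N$ is swept out by the linear spans of $k$ of its points and by the limits of these spans. For sufficiently positive embeddings, much is known about its singularities when $k=2$ or when the variety is a curve. The natural resolutions were described by Bertram \cite{Ber} and Vermeire \cite{Ver}. Normality and the Du Bois property are studied in \cite{Ull,CS,ENP}, and the local cohomological dimension in \cite{OR}.

Chen, Dirks, Olano and Raychaudhury \cite{CDOR} proved two structure theorems which describe the local cohomology of these varieties in terms of mixed Hodge modules. The numerical invariants computed in their paper rest on these two theorems. The purpose of this note is to give a simpler proof of each. We use no result of \cite{CDOR} or of its companion \cite{CDO}.

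The statements below are over $\CC$, and direct images by closed embeddings are left implicit. As in \cite{CDOR}, they hold for any of Saito's theories of mixed sheaves over a subfield of $\CC$; see Remark \ref{rmk-mixed}.

\medskip

\noindent\textbf{Secant variety of lines.} Let $Y\subseteq\PP^N$ be a smooth projective variety of dimension $n\geq1$, embedded by the complete linear series of a line bundle $L$. Recall that $L$ is \emph{$r$-very ample} if every subscheme of $Y$ of length $r+1$ spans an $r$-plane. For $3$-very ample $L$, the secant variety of lines $\Sigma$ has dimension $2n+1$ and a standard resolution $t\colon\PP\to\Sigma$, whose fiber over $y\in Y$ is ${\rm Bl}_yY$. The groups $H^r({\rm Bl}_yY)$ form a Hodge module $\V^r$ on $Y$, pure of weight $n+r$. We write $\V^r_\prim$ for its primitive part with respect to the polarization of Lemma \ref{lem-ample}, and we put $q=N-(2n+1)$. The singularity invariants in the following statement are recalled in Subsection \ref{sub-invariants}.

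\begin{introthm}[$=$ Theorem \ref{thm-lines}]\label{thmA}
Suppose that $L$ is $3$-very ample and $\Sigma\neq\PP^N$.
\begin{enumerate}
\item The numbers $\lcdef(\Sigma)$, $\lcdef_\gen(\Sigma)$ and $\lcdef^{>0}_\gen(\Sigma)$ coincide. Their value is $0$ if $n=1$. If $n\geq2$, it is $n-1$ when $H^1(Y,\cO_Y)\neq0$, and $n-2$ otherwise.
\item Each of the loci $\Sigma_{\rm nCCI}$ and $\Sigma_{\rm nRS}$ is either empty or equal to $Y$.
\item The module $\cH^{q+j}_\Sigma(\cO_{\PP^N})$ vanishes for $j\geq n$. For $0<j<n$ it is pure of weight $N+q+j+1$, and
\[\cH^{q+j}_\Sigma(\cO_{\PP^N})\cong\V^{n-j}_\prim(-q-j-1).\]
\item The weights of $\cH^q_\Sigma(\cO_{\PP^N})$ lie in $\{N+q,N+q+1\}$, and
\[\Gr^W_{N+q}\cH^q_\Sigma(\cO_{\PP^N})\cong\IC^H_\Sigma(-q),\qquad
\Gr^W_{N+q+1}\cH^q_\Sigma(\cO_{\PP^N})\cong\V^n_\prim(-q-1).\]
There is an exact sequence $0\to\IC^H_\Sigma\to\cH^0(t_*\Q^H_\PP[2n+1])\to\V^{n+1}\to0$.
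\item The RHM defect object is pure of weight $\dim\Sigma-1$, and
\[\cK^\bullet_\Sigma\cong\bigoplus_{\ell=0}^{n-1}\V^{n-\ell}_\prim[\ell].\]
It vanishes, that is, $\Sigma$ is a rational homology manifold, exactly when $Y\cong\PP^1$.
\end{enumerate}
\end{introthm}

\begin{rmk}
This is the first theorem in the introduction of \cite{CDOR}; see also \cite[Thm.~4.1]{CDOR}. There the weight in (3) and the lowest piece in (4) are recorded before the twist by $(-q)$. For more positive $L$, the value of $\lcdef(\Sigma)$ was found earlier in \cite{OR}.

The proof in \cite{CDOR} appeals to the general theorem on one-step resolutions in \cite{CDO}. Here the exceptional locus is a smooth divisor with relatively ample conormal bundle. This lets us replace that theorem by the classical computation of the intersection cohomology of a cone from its link (cf.\ \cite{GM,DS}), carried out in families.
\end{rmk}

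\medskip

\noindent\textbf{Higher secant varieties of curves.} The main simplification concerns the second theorem. Let $C\subseteq\PP^N$ be a smooth projective curve embedded by the complete linear series of $L$. Denote its $m$-th secant variety by $\sigma_m$, so that $\sigma_1=C$, and put $q_k=N-(2k-1)$.

\begin{introthm}[$=$ Theorem \ref{thm-curves}]\label{thmB}
Let $k\geq2$. Suppose that $L$ is $(2k-1)$-very ample and $\sigma_k\neq\PP^N$.
\begin{enumerate}
\item The complex $\Q_{\sigma_k}[2k-1]$ is perverse; in other words, $\lcdef(\sigma_k)=0$.
\item For $0\leq\ell\leq k-1$,
\begin{align*}
\Gr^W_{2k-1-\ell}\bigl(\Q^H_{\sigma_k}[2k-1]\bigr)&\cong\Sym^\ell H^1(C)\boxtimes\IC^H_{\sigma_{k-\ell}},\\
\Gr^W_{N+q_k+\ell}\cH^{q_k}_{\sigma_k}(\cO_{\PP^N})&\cong\Sym^\ell H^1(C)\boxtimes\IC^H_{\sigma_{k-\ell}}(-q_k-\ell),
\end{align*}
and all other graded pieces vanish.
\end{enumerate}
\end{introthm}

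This is \cite[Thm.~5.1]{CDOR}. The case $k=2$ and the case of rational normal curves are due to Brogan \cite{Bro}. The proof in \cite[\S5.1]{CDOR}, the only one we know of, treats (1) and (2) together. It runs an induction through the singular relative secant varieties, and computes the weight-graded pieces of a family of iterated mapping cones in a dg enhancement.

We separate the two assertions. Part (1) is topological, so it can be proved with real differential forms. Let $B^m\to\sigma_m$ be Bertram's resolution. Adding a point to a divisor, and integrating over a cycle in which that point moves, sends forms on $B^m$ to forms on $B^{m-1}$. By Fubini's theorem these operators commute up to sign already on forms, so we can build a Koszul complex from them. The outcome is an exact triangle
\[\R_{\sigma_k}[2k-1]\to\cT_k[2k-1]\to\cT_{k-1}[2k-3]\xrightarrow{+1}\]
whose last two terms are perverse by construction, and (1) follows.

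Once $\Q^H_{\sigma_k}[2k-1]$ is known to be a single mixed Hodge module, its graded pieces depend only on its class in the Grothendieck group. That class is found in a few lines from Macdonald's formula \cite{Mac}. Neither step involves an induction on $k$.

\begin{rmk}
The ingredients have the following precedents.
\begin{itemize}
\item[a)] The decomposition in Lemma \ref{lem-semismall}(2), which we reprove, is due to Brogan \cite{Bro}. He also used the operator of integration over the whole curve, to isolate $\IC_{\sigma_k}$.
\item[b)] The operators given by loops appear in \cite[\S5.5]{CDOR}. There, after Theorem \ref{thmB} has been proved, they are identified with Koszul differentials on global intersection cohomology. Our observation is that, on the level of sheaves of forms, they prove the theorem.
\item[c)] On cohomology, all these operators are curve analogues of those of Nakajima and Grojnowski \cite{Nak,Gro}; see also \cite{Ren}. The complex $\cT_m$ is modeled on the Cartan complex of equivariant cohomology (see \cite{GKM}). Versions of Macdonald's series with perverse sheaves as coefficients occur, for instance, in \cite{MY}.
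\end{itemize}
\end{rmk}

\medskip

\noindent\textbf{Outline.} Section \ref{sec-prelim} collects the formalism and the geometry. Section \ref{sec-general} contains the link computation, and Section \ref{sec-lines} deduces Theorem \ref{thmA} from it. Theorem \ref{thmB} is proved in Section \ref{sec-curves}, which depends only on Section \ref{sec-prelim}. We do not revisit the applications given in \cite{CDOR}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Mixed sheaves}
Functors are derived unless we say otherwise. We use the following standard properties of mixed Hodge modules \cite{Sai90,BBD}.
\begin{itemize}
\item[(M1)] There is a faithful exact functor from $\MHM(X)$ to perverse sheaves. The six functors, base change, the K\"unneth formula and the localization triangles lift to $D^b\MHM$, and $\cH^r$ lifts perverse cohomology. In particular, objects of $\MHM(X)$ have finite length, and vanishing, exactness and being an isomorphism can be tested on the underlying complexes.
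\item[(M2)] Objects carry a finite weight filtration. The functors $\Gr^W_w$ are exact and take semisimple values. Hence $\Gr^W_wM$ is the direct sum of the composition factors of $M$ of weight $w$, and its isomorphism class is determined by $[M]\in K_0(\MHM(X))$.
\item[(M3)] A complex $M$ is called pure of weight $w$ if each $\cH^rM$ is pure of weight $w+r$. In that case $M\cong\bigoplus_r(\cH^rM)[-r]$, and proper direct images of $M$ are pure of weight $w$. Weights add under $\boxtimes$.
\item[(M4)] A simple object is the intermediate extension of a smooth object on a dense open subset of its support. If $M$ is an intermediate extension from the complement of a closed embedding $i$, then $i^*M\in D^{\leq-1}$ and $i^!M\in D^{\geq1}$. For $X$ irreducible of dimension $d$, the intermediate extension $\IC^H_X$ of $\Q^H_{X_{\rm reg}}[d]$ is pure of weight $d$.
\end{itemize}
We also use that a pure Hodge module $M$ of weight $w$ satisfies $\DD M\cong M(w)$.

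\subsection{Local cohomology and singularity invariants}\label{sub-invariants}
Let $\iota\colon X\hookrightarrow\PP^N$ be an irreducible subvariety of dimension $d$ and codimension $c$. The mixed Hodge module $\cH^r_X(\cO_{\PP^N})$ is by definition $\cH^r(\iota^!\Q^H_{\PP^N}[N])$. Since
\[\iota^!\Q^H_{\PP^N}[N]\cong\DD(\Q^H_X[d])(-N)[-c],\]
the self-duality of pure objects gives
\begin{equation}\label{eq-dual}
\Gr^W_{N+c+\ell}\cH^{c+j}_X(\cO_{\PP^N})\cong\bigl(\Gr^W_{d-\ell}\cH^{-j}(\Q^H_X[d])\bigr)(-c-\ell)
\end{equation}
for all $j$ and $\ell$. It is therefore enough to study $\Q^H_X[d]$, which lies in $D^{\leq0}$ because $\dim X=d$.

The \emph{RHM defect object} \cite{PP} is defined by the triangle
\begin{equation}\label{eq-K}
\cK^\bullet_X\to\Q^H_X[d]\to\IC^H_X\xrightarrow{+1}.
\end{equation}
Let $X_j$ be the support of $\cH^{-j}\cK^\bullet_X$. For $j>0$ this is also the support of $\cH^{-j}(\Q^H_X[d])$. The non-rationally smooth locus is $X_{\rm nRS}=\bigcup_{j\geq0}X_j$, and the locus where $X$ is not a cohomological complete intersection is $X_{\rm nCCI}=\bigcup_{j>0}X_j$.

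The \emph{local cohomological defect} $\lcdef(X)$ is the largest $j$ with $X_j\neq\emptyset$. Its variant $\lcdef_\gen(X)$ is the largest such $j$ with $\dim X_j=\dim X_{\rm nRS}$, and $\lcdef^{>0}_\gen(X)$ is the largest such $j>0$ with $\dim X_j=\dim X_{\rm nCCI}$ \cite{DOR,CDO}. Each is $0$ if no such $j$ exists.

\subsection{Geometry of secant varieties}
We write $\langle\,\cdot\,\rangle$ for the linear span in $\PP^N$.

\subsubsection{Secant variety of lines}\label{sub-lines}
Let $L$ be $3$-very ample on $Y$. Consider the $\PP^1$-bundle
\[\PP=\{(\xi,x)\in{\rm Hilb}^2(Y)\times\PP^N\mid x\in\langle\xi\rangle\}\]
and the projection $t\colon\PP\to\Sigma$. We recall three facts from \cite[\S1 and the proof of Lem.~2.3]{Ull}.
\begin{itemize}
\item The variety $\PP$ is smooth, and $t$ is an isomorphism over $\Sigma\setminus Y$.
\item The preimage $\Phi=t^{-1}(Y)$ is a smooth divisor isomorphic to ${\rm Bl}_\Delta(Y\times Y)$. The induced map $p\colon\Phi\to Y$ is smooth, with fiber ${\rm Bl}_yY$ over $y$.
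\item The conormal bundle of $\Phi$ restricts on this fiber to $b_y^*L(-2E_y)$, where $b_y$ is the blow-down map and $E_y$ is its exceptional divisor.
\end{itemize}
The next lemma is also noted in \cite{CDOR}; we include a direct proof.

\begin{lem}\label{lem-ample}
The line bundle $b_y^*L(-2E_y)$ is ample.
\end{lem}

\begin{proof}
By hypothesis, no line contains a length $3$ subscheme of $Y$, and no plane contains one of length $4$. Let $T$ be the embedded tangent space at $y$. The linear forms vanishing on $T$ give sections of our bundle, and we show that they define a finite morphism.

A base point outside $E_y$ is a point $z\neq y$ of $T\cap Y$, and then the line $\langle y,z\rangle$ meets $Y$ in length at least $3$. Suppose that there is a base point on $E_y$. Choose affine coordinates centered at $y$ in which $T=\{x_{n+1}=\dots=x_N=0\}$ and the base point is the direction of the $x_1$-axis. Then $x_{n+1},\dots,x_N$ vanish to order at least $3$ on the smooth curve germ $\{x_2=\dots=x_n=0\}\subseteq Y$, so the $x_1$-axis meets $Y$ in length at least $3$. Thus there are no base points.

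The bundle restricts to $\cO(2)$ on $E_y$. A contracted curve would therefore contain distinct points $z,z'\in Y\setminus\{y\}$, and these satisfy $\langle T,z\rangle=\langle T,z'\rangle$. The line $\langle z,z'\rangle$ then meets $T$, so it meets a tangent line at $y$. A plane containing both lines meets $Y$ in length at least $4$, a contradiction.
\end{proof}

\subsubsection{Higher secant varieties of curves}
Let $L$ be $(2k-1)$-very ample on $C$, so that $\dim\langle D\rangle=\deg D-1$ for every effective divisor $D$ of degree at most $2k$. For $1\leq m\leq k$, Bertram's secant bundle \cite{Ber} is the $\PP^{m-1}$-bundle
\[B^m=\{(D,x)\in C^{(m)}\times\PP^N\mid x\in\langle D\rangle\}\]
over the symmetric product $C^{(m)}$. It is smooth and projective of dimension $2m-1$, and the second projection $p_m\colon B^m\to\sigma_k$ has image $\sigma_m$. We set $B^0=\sigma_0=\emptyset$ and $U_a=\sigma_a\setminus\sigma_{a-1}$.

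If $D$ and $D'$ have degree at most $k$, then $\langle D\rangle$ and $\langle D'\rangle$ together span $\langle\max(D,D')\rangle$. Counting dimensions gives $\langle D\rangle\cap\langle D'\rangle=\langle\min(D,D')\rangle$. So for each $x\in\sigma_k$, among the divisors of degree at most $k$ whose span contains $x$, there is one, $D_x$, which is contained in all the others. We have $x\in U_a$ exactly when $\deg D_x=a$, and in that case the map
\begin{equation}\label{eq-fiber}
C^{(m-a)}\to p_m^{-1}(x),\qquad D\mapsto(D+D_x,x)
\end{equation}
is bijective for $a\leq m\leq k$. A general point $x$ of $\langle D\rangle$ has $D_x=D$, so $U_a$ is not empty. As $p_a$ is bijective over $U_a$, we get $\dim U_a=\dim\sigma_a=2a-1$.

\begin{lem}\label{lem-semismall}
For $1\leq m\leq k$, there are isomorphisms
\begin{enumerate}
\item $(p_{m*}\Q^H_{B^m})|_{U_a}\cong R\Gamma(C^{(m-a)})\boxtimes\Q^H_{U_a}$ for $1\leq a\leq m$;
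\item $p_{m*}\Q^H_{B^m}[2m-1]\cong\bigoplus_{a=1}^m\IC^H_{\sigma_a}(a-m)$.
\end{enumerate}
\end{lem}

\begin{proof}
The maps $p_a^{-1}(U_a)\to U_a$ and $C^{(m-a)}\times p_a^{-1}(U_a)\to p_m^{-1}(U_a)$ are proper and bijective. Each therefore pushes the constant object forward to the constant object, and (1) follows.

Put $M=p_{m*}\Q^H_{B^m}[2m-1]$. By (1), its stalks along $U_a$ lie in degrees at most $2(m-a)-(2m-1)=-\dim U_a$. Hence $M\in D^{\leq0}$. Being self-dual up to a twist, $M$ is a Hodge module, and it is semisimple by (M3) and (M2).

A simple summand of $M$ with support $Z$ has a non-zero stalk in degree $-\dim Z$ at a general point of $Z$. If that point lies in $U_a$, the bound above gives $\dim Z\geq\dim U_a$, so $Z=\sigma_a$. By (M4), summands with support larger than $\sigma_a$ do not contribute to $\cH^0(M|_{U_a})$. So, over the smooth locus of $U_a$, the summands with support $\sigma_a$ add up to
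\[\cH^0(M|_{U_a})=H^{2(m-a)}(C^{(m-a)})\boxtimes\Q^H_{U_a}[2a-1]=\Q^H_{U_a}[2a-1](a-m).\]
Taking intermediate extensions proves (2).
\end{proof}

\subsection{Classical cohomology computations}\label{sub-classical}
Let $g$ be the genus of $C$. Choose smooth loops $\gamma_1,\dots,\gamma_{2g}\colon S^1\to C$ which form a basis of $H_1(C,\R)$, and let $e_1,\dots,e_{2g}\in H^1(C,\R)$ be the dual basis. Let $u\in H^0(C,\R)$ be the unit and $v\in H^2(C,\R)$ the class of a point. The free graded-commutative algebra on the vector space $H^\bullet(C,\R)$ is
\[\cF=\R[u,v]\otimes\textstyle\bigwedge(e_1,\dots,e_{2g}).\]
Let $\cF_r$ be the span of the monomials with $r$ factors; it is zero for $r<0$. Since $C^{(r)}=C^r/\mathfrak S_r$, symmetrization with Koszul signs is an isomorphism
\begin{equation}\label{eq-sym}
\begin{aligned}
\cF_r&\xrightarrow{\ \sim\ }\bigl(H^\bullet(C,\R)^{\otimes r}\bigr)^{\mathfrak S_r}=H^\bullet(C^{(r)},\R),\\
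h_1\cdots h_r&\longmapsto\sum_{\tau\in\mathfrak S_r}\pm\,h_{\tau(1)}\otimes\dots\otimes h_{\tau(r)}.
\end{aligned}
\end{equation}

\begin{lem}\label{lem-derivations}
Pull back along the addition map $C\times C^{(r-1)}\to C^{(r)}$, and then integrate over $\gamma_i$ (resp.\ over $C$) in the first factor. The resulting map $\cF_r\to\cF_{r-1}$ is $\partial/\partial e_i$ (resp.\ $\partial/\partial v$).
\end{lem}

\begin{proof}
On invariant tensors, the operation pairs the first tensor factor with the given cycle $\gamma$. Group the terms of \eqref{eq-sym} according to $j=\tau(1)$. The result is the symmetrization of $\sum_j\pm(\int_\gamma h_j)\,h_1\cdots\widehat{h_j}\cdots h_r$, where the sign is that of moving $h_j$ to the front. This is the stated derivative.
\end{proof}

We recall also that the Koszul complex
\begin{equation}\label{eq-koszul}
\Bigl(\R[z_1,\dots,z_{2g}]\otimes{\textstyle\bigwedge}(e_1,\dots,e_{2g}),\ \sum_iz_i\,\frac{\partial}{\partial e_i}\Bigr)
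\end{equation}
has one-dimensional homology, spanned by $1$.

Finally, we pass to the Grothendieck ring of mixed Hodge structures. Put $\LL=[\Q^H(-1)]$ and $\lambda(s)=\sum_i(-1)^i[\bigwedge^iH^1(C)]s^i$. Symmetrization and the Koszul differential on $\Sym^\bullet H^1(C)\otimes\bigwedge^\bullet H^1(C)$ are morphisms of rational Hodge structures. So \eqref{eq-sym} and \eqref{eq-koszul} give Macdonald's formula \cite{Mac} and the inverse of its numerator:
\begin{equation}\label{eq-macdonald}
\sum_{r\geq0}[R\Gamma(C^{(r)})]s^r=\frac{\lambda(s)}{(1-s)(1-\LL s)},\qquad
\frac1{\lambda(s)}=\sum_{\ell\geq0}[\Sym^\ell H^1(C)]s^\ell.
\end{equation}

\section{A General Result}\label{sec-general}

Let $X$ be an irreducible variety of dimension $d$. Let $i\colon Z\hookrightarrow X$ be a smooth closed subvariety of dimension $d_Z$, with complement $\jmath\colon U\hookrightarrow X$. Suppose that $f\colon\widetilde X\to X$ is a resolution such that:
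\begin{itemize}
\item $f$ is an isomorphism over $U$, and $E=f^{-1}(Z)$ is a smooth divisor;
\item $p\colon E\to Z$ is smooth, with connected fibers of dimension $n=d-d_Z-1\geq1$;
\item the conormal bundle of $E$ is ample on the fibers of $p$.
\end{itemize}
Let $\eta$ be the first Chern class of the conormal bundle. The Hodge module $\V^r=\cH^{r+d_Z}p_*\Q^H_E$ is pure of weight $r+d_Z$, and its fibers are the groups $H^r(p^{-1}(z))$. By the Hard Lefschetz theorem on the fibers, $\eta\colon\V^{r-2}(-1)\to\V^r$ is injective for $r\leq n+1$. For $r\leq n$, the subobject $\V^r_\prim=\ker(\eta^{n-r+1})$ of $\V^r$ is a complement to its image.

\begin{prop}\label{prop-link}
The complex $\cK^\bullet_X$ is pure of weight $d-1$, and
\[\cK^\bullet_X\cong\bigoplus_{\ell=0}^{n-1}\V^{n-\ell}_\prim[\ell],\qquad
\cH^0(f_*\Q^H_{\widetilde X}[d])\cong\IC^H_X\oplus\V^{n+1}.\]
\end{prop}

\begin{proof}
Apply $p_*$ to the Gysin triangle of the smooth divisor $E\subseteq\widetilde X$. By proper base change, the result is a triangle
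\[p_*\Q^H_E(-1)[-2]\xrightarrow{-\eta}p_*\Q^H_E\to i^*\jmath_*\Q^H_U\xrightarrow{+1}.\]
For $r\leq n$, both $\V^{r-2}(-1)\to\V^r$ and $\V^{r-1}(-1)\to\V^{r+1}$ are injective. The long exact sequence therefore gives $\cH^{r+d_Z}(i^*\jmath_*\Q^H_U)\cong\V^r_\prim$ for $r\leq n$.

Next consider the triangle $i^!\IC^H_X\to i^*\IC^H_X\to i^*\jmath_*\Q^H_U[d]\xrightarrow{+1}$. By (M4), its middle term has cohomology only in negative degrees, and in these degrees it has the same cohomology as the third term. Thus
\[\cH^{r-n-1}(i^*\IC^H_X)\cong\begin{cases}\V^r_\prim&0\leq r\leq n,\\0&\text{otherwise.}\end{cases}\]
The complex $i^*\Q^H_X[d]=\Q^H_Z[d]$ has a single cohomology object, in degree $-n-1$. It maps isomorphically onto $\V^0_\prim=\V^0$, because the fibers of $p$ are connected. As $\cK^\bullet_X$ is supported on $Z$, the triangle \eqref{eq-K} now shows that $\cH^{-\ell}\cK^\bullet_X$ is $\V^{n-\ell}_\prim$ for $0\leq\ell\leq n-1$, and is zero otherwise. This object has weight $d-1-\ell$. So $\cK^\bullet_X$ is pure of weight $d-1$, and it splits by (M3).

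By (M2)--(M4), we can write $f_*\Q^H_{\widetilde X}[d]\cong\IC^H_X\oplus M$ with $M$ supported on $Z$. Applying $\cH^0i^*$, which kills $\IC^H_X$, gives $\cH^0M\cong\cH^dp_*\Q^H_E=\V^{n+1}$.
\end{proof}

\section{Local Cohomology and Singularities of Secant Varieties}\label{sec-lines}

Through \eqref{eq-dual}, the following statement is Theorem \ref{thmA}.

\begin{thm}\label{thm-lines}
Suppose that $L$ is $3$-very ample and $\Sigma\neq\PP^N$, and put $d=2n+1$. Then assertions (1), (2) and (5) of Theorem \ref{thmA} hold. Moreover, $\cH^{-j}(\Q^H_\Sigma[d])$ vanishes for $j\geq n$, and for $0<j<n$ it is $\V^{n-j}_\prim$, of weight $d-1-j$. There are exact sequences
\begin{gather*}
0\to\V^n_\prim\to\cH^0(\Q^H_\Sigma[d])\to\IC^H_\Sigma\to0,\\
0\to\IC^H_\Sigma\to\cH^0(t_*\Q^H_\PP[d])\to\V^{n+1}\to0,
\end{gather*}
and the outer terms of the first have weights $d-1$ and $d$.
\end{thm}

\begin{proof}
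By Subsection \ref{sub-lines} and Lemma \ref{lem-ample}, Proposition \ref{prop-link} applies to $t$, with $Z=Y$. It gives the purity and the decomposition of $\cK^\bullet_\Sigma$, as well as the second exact sequence. The long exact sequence of \eqref{eq-K} then gives the first exact sequence and the objects $\cH^{-j}(\Q^H_\Sigma[d])$ for $j>0$.

Each $\V^r_\prim$ is a shifted local system on $Y$, so its support is either empty or $Y$. This proves (2). It also shows that each of the three defects equals $n-r$, where $r$ is the least integer in $[1,n]$ with $\V^r_\prim\neq0$. If there is no such $r$, then $\cK^\bullet_\Sigma=0$ and the defects are $0$.

The rank of $\V^1_\prim$ is $b_1({\rm Bl}_yY)=2h^1(Y,\cO_Y)$. For $n\geq2$, the rank of $\V^2_\prim$ is $b_2({\rm Bl}_yY)-1=b_2(Y)>0$. This gives the values in (1). It also shows that $\cK^\bullet_\Sigma=0$ exactly when $Y$ is a curve of genus $0$, which completes (5).
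\end{proof}

\begin{rmk}
If $n=1$, then $\Phi=Y\times Y$. So $\V^1_\prim=H^1(Y)\boxtimes\Q^H_Y[1]$ and $\V^2=\Q^H_Y[1](-1)$, which gives the form in which the curve case is stated in \cite[Thm.~4.1]{CDOR}.
\end{rmk}

\section{Local Cohomology of Higher Secant Varieties of Curves}\label{sec-curves}

Again by \eqref{eq-dual}, Theorem \ref{thmB} amounts to the following.

\begin{thm}\label{thm-curves}
Let $k\geq2$, and suppose that $L$ is $(2k-1)$-very ample on $C$.
\begin{enumerate}
\item The complex $\Q_{\sigma_k}[2k-1]$ is perverse.
\item For $0\leq\ell\leq k-1$,
\[\Gr^W_{2k-1-\ell}\bigl(\Q^H_{\sigma_k}[2k-1]\bigr)\cong\Sym^\ell H^1(C)\boxtimes\IC^H_{\sigma_{k-\ell}},\]
and all other graded pieces vanish.
\end{enumerate}
\end{thm}

\subsection{Local cohomological defect}\label{sub-perverse}
In this subsection we work with sheaves of real vector spaces on $\sigma_k$, in the analytic topology. For $0\leq m\leq k$, let $\cA_m$ be the complex of sheaves whose sections over an open set $V$ are the real $C^\infty$ differential forms on $p_m^{-1}(V)$. In particular $\cA_0=0$. Smooth forms are a soft resolution of the constant sheaf, so $\cA_m$ represents $p_{m*}\R_{B^m}$. By Lemma \ref{lem-semismall}(2),
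\begin{equation}\label{eq-Aperverse}
\cA_m[2m-1]\ \text{ is perverse.}
\end{equation}

The addition map
\[\alpha\colon C\times B^{m-1}\to B^m,\qquad(c,D,x)\mapsto(c+D,x)\]
does not change $x$. Integration along the first factor therefore defines morphisms of sheaves
\[\theta_i,\ \nu\colon\cA_m\to\cA_{m-1},\qquad\theta_i(\omega)=\int_{\gamma_i}\alpha^*\omega,\qquad\nu(\omega)=\int_C\alpha^*\omega,\]
of degrees $-1$ and $-2$ respectively. Our sign convention is $\int_\gamma\mu\wedge\beta=(\int_\gamma\mu)\beta$ for forms $\mu$ on $C$ and $\beta$ on $B^{m-1}$.

These operators satisfy
\begin{equation}\label{eq-relations}
\dd\theta_i=-\theta_i\dd,\qquad\dd\nu=\nu\dd,\qquad\theta_i\theta_j=-\theta_j\theta_i,\qquad\theta_i\nu=\nu\theta_i.
\end{equation}
Indeed, the first two relations are Stokes' theorem. For the last two, Fubini's theorem expresses the composite of the operators of two cycles $\gamma,\gamma'$ as pull-back along $(c,c',D,x)\mapsto(c+c'+D,x)$, followed by integration over $\gamma\times\gamma'$. This map is symmetric in $c$ and $c'$, and exchanging the two factors multiplies the orientation by $(-1)^{\dim\gamma\cdot\dim\gamma'}$.

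Let $S_\ell$ be the space of homogeneous polynomials of degree $\ell$ in $\R[z_1,\dots,z_{2g}]$. For $1\leq m\leq k$, define
\[\cT_m=\bigoplus_{\ell=0}^{m-1}S_\ell\otimes\cA_{m-\ell}[-2\ell],\qquad\text{with differential}\quad\delta=\dd+\sum_{i=1}^{2g}z_i\theta_i.\]
By \eqref{eq-relations}, we have $\delta^2=0$, and $\nu\colon\cT_k\to\cT_{k-1}[-2]$ is a morphism of complexes. Constant functions, placed in the summand $\ell=0$ of $\cT_k$, are killed by $\delta$ and by $\nu$. They therefore define a morphism of complexes
\[\varepsilon\colon\R_{\sigma_k}\to\Cone\bigl(\nu\colon\cT_k\to\cT_{k-1}[-2]\bigr)[-1].\]

\begin{prop}\label{prop-resolution}
The morphism $\varepsilon$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
We check this on the stalk at a point $x\in U_a$. By proper base change, \eqref{eq-fiber} and \eqref{eq-sym}, restricting forms to the fiber gives
\[H^\bullet(\cA_{m,x})\cong\cF_{m-a},\]
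both sides being zero if $m<a$. On the fibers over $x$, the map $\alpha$ is the addition map $C\times C^{(m-a-1)}\to C^{(m-a)}$. So $\theta_i$ and $\nu$ act on these groups as $\partial/\partial e_i$ and $\partial/\partial v$, by Lemma \ref{lem-derivations}.

Filter $\cT_m$ by the subcomplexes $\bigoplus_{\ell\geq\ell_0}S_\ell\otimes\cA_{m-\ell}[-2\ell]$, and put $r=m-a\leq m-1$. The first page of the spectral sequence of this finite filtration on $\cT_{m,x}$ is the complex
\[\cF_r\to S_1\otimes\cF_{r-1}\to\dots\to S_r\otimes\cF_0,\]
with differential $\sum_iz_i\,\partial/\partial e_i$. This is the part spanned by the monomials with $r$ factors in the tensor product of $\R[u,v]$ with the Koszul complex \eqref{eq-koszul}. Its cohomology is therefore the subspace $\R[u,v]_r$ of the leftmost term. It follows that the projection $\cT_m\to\cA_m$ induces an isomorphism
\[H^\bullet(\cT_{m,x})\cong\R[u,v]_{m-a}\subseteq\cF_{m-a}.\]

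The projections commute with $\nu$. Hence the map $H^\bullet(\cT_{k,x})\to H^{\bullet-2}(\cT_{k-1,x})$ induced by $\nu$ is
\[\partial/\partial v\colon\R[u,v]_{k-a}\to\R[u,v]_{k-a-1}.\]
This map is surjective. Its kernel is $\R\,u^{k-a}=H^0(C^{(k-a)},\R)$, the space of constant functions. Thus $\varepsilon_x$ is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-curves}(1)]
The filtration used above exhibits $\cT_m[2m-1]$ as an iterated extension of the complexes $S_\ell\otimes\cA_{m-\ell}[2(m-\ell)-1]$. These are perverse by \eqref{eq-Aperverse}, so $\cT_m[2m-1]$ is perverse. Proposition \ref{prop-resolution} gives a triangle
\begin{equation}\label{eq-triangle}
\R_{\sigma_k}[2k-1]\to\cT_k[2k-1]\to\cT_{k-1}[2k-3]\xrightarrow{+1},
\end{equation}
and hence $\R_{\sigma_k}[2k-1]\in{}^pD^{\geq0}$. This complex also lies in ${}^pD^{\leq0}$, because $\dim\sigma_k=2k-1$. Extension of the coefficient field commutes with perverse cohomology and detects vanishing, so $\Q_{\sigma_k}[2k-1]$ is perverse as well.
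\end{proof}

\subsection{Weight filtration}

\begin{proof}[Proof of Theorem \ref{thm-curves}(2)]
The Grothendieck ring of mixed Hodge structures acts on $K_0(\MHM(\sigma_k))$ through $\boxtimes$. In $K_0(\MHM(\sigma_k))[s]/(s^{k+1})$, set
\[Q(s)=\sum_{m=1}^k\bigl[\Q^H_{\sigma_m}[2m-1]\bigr]s^m,\qquad I(s)=\sum_{m=1}^k\bigl[\IC^H_{\sigma_m}\bigr]s^m,\]
\[P(s)=\sum_{m=1}^k\bigl[p_{m*}\Q^H_{B^m}[2m-1]\bigr]s^m.\]
Let $\jmath_a\colon U_a\hookrightarrow\sigma_k$ be the inclusion. All the shifts above are odd, so the coefficient of $s^a$ in $(1-s)Q(s)$ is $-[\jmath_{a!}\Q^H_{U_a}]$. By additivity over the strata and Lemma \ref{lem-semismall}(1), the coefficient of $s^m$ in $P(s)$ is
\[-\sum_{a=1}^m[R\Gamma(C^{(m-a)})]\cdot[\jmath_{a!}\Q^H_{U_a}].\]
With \eqref{eq-macdonald}, this gives the first of the following equalities. The second is Lemma \ref{lem-semismall}(2).
\[\frac{\lambda(s)}{(1-s)(1-\LL s)}\cdot(1-s)Q(s)=P(s)=\frac{I(s)}{1-\LL s}.\]
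Hence $Q(s)=I(s)/\lambda(s)$. By \eqref{eq-macdonald} again, the coefficient of $s^k$ reads
\[\bigl[\Q^H_{\sigma_k}[2k-1]\bigr]=\sum_{\ell=0}^{k-1}\bigl[\Sym^\ell H^1(C)\boxtimes\IC^H_{\sigma_{k-\ell}}\bigr].\]
By part (1), the left side is the class of a single mixed Hodge module. The $\ell$-th object on the right is pure of weight $\ell+2(k-\ell)-1=2k-1-\ell$. Now (M2) gives the theorem.
\end{proof}

\begin{rmk}[Other theories of mixed sheaves]\label{rmk-mixed}
Let $A\subseteq\R$ be a subfield. Consider a theory of $A$-mixed sheaves \cite{Sai06} over a subfield of $\CC$, and let $Y$ and $C$ be geometrically irreducible. The proofs of both theorems apply with $A$ in place of $\Q$, for the following reasons.

Properties (M1)--(M4) hold in every such theory; for (M3), see \cite[Thm.~6.7, Prop.~6.8]{Sai06}. The varieties $\PP$, $\Phi$, $B^m$, $U_a$ and the maps between them are defined over the ground field. The Gysin map, symmetrization and the Koszul differential are morphisms of mixed sheaves, the last two being built from the symmetry of $\boxtimes$. Their properties can be checked on complex points by (M1), and so can perversity, so Subsection \ref{sub-perverse} is used unchanged.

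It remains to justify the self-duality $\DD M\cong M(w)$ in \eqref{eq-dual} for the objects that occur. For $\IC_X$ and $\Sym^\ell H^1(C)$, it follows from Poincar\'e duality. For $\V^r$ with $r\leq n$, Poincar\'e duality on $\Phi$ and Hard Lefschetz give $\DD\V^r\cong\V^{2n-r}(2n)\cong\V^r(n+r)$. It then follows for $\V^r_\prim$, by cancelling $\V^{r-2}(-1)$ from the semisimple object $\V^r\cong\V^r_\prim\oplus\V^{r-2}(-1)$.
\end{rmk}

\section{An Open Question}

The Grothendieck group determines the graded pieces in Theorem \ref{thmB}, but it does not see the extensions between them. These extensions enter the computation of $H^\bullet(\sigma_k)$ in \cite[\S5.5]{CDOR}, where they are extracted from the original proof.

\begin{problem}
Lift the triangle \eqref{eq-triangle} to mixed Hodge modules, and use it to describe the extensions in the weight filtration of $\cH^{q_k}_{\sigma_k}(\cO_{\PP^N})$ together with its Hodge filtration.
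\end{problem}

\end{document}
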